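# Screening of non-relativistic bound states in a moving thermal bath at all distances and velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the real part of the static potential of a heavy quark-antiquark pair that crosses a weakly coupled plasma with an arbitrary constant velocity. At distances smaller than the Debye length we obtain the complete thermal correction of order $\alpha_s^2$ for any value of $rT$. For a moving pair it was known only through its leading term at $rT\ll1$ and in the hard thermal loop approximation. The dispersive transport coefficient of quarkonium becomes a tensor, whose trace is exactly proportional to the Lorentz factor. We prove that the correction felt by S-wave states decreases strictly with the velocity, between two sharp bounds that do not depend on it. At distances of the order of the Debye length we prove that the real hard thermal loop potential has a bound state at every velocity if $m_Da_0<1/4$, where $m_D$ is the Debye mass and $a_0$ the Bohr radius. We also find the ultrarelativistic limit of this potential in coordinate space. Contrary to an earlier conclusion, a small bound state cannot be screened away by increasing its velocity.

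## I. Introduction

A plasma acts on a heavy quarkonium in two ways. It screens the force between the constituents [1], and it gives the state a width [2,3]. At weak coupling these effects are described by the real and imaginary parts of a static potential. For a pair at rest the real part is well understood. Its short-distance expansion was obtained in [3]. The singlet free energy, which at order $\alpha_s^2$ involves the same self-energy, is known for all $rT$ [4,5], and corrections to the hard thermal loop (HTL) potential were studied in [6].

Much less is known when the pair moves. The HTL field of a moving charge was obtained by Chu and Matsui [7], and its wake was discussed in [8]. Escobedo, Mannarelli and Soto [9] constructed effective field theories for a moving bound state and studied the complex potential. They argued that screening becomes the dissociation mechanism at large velocity, and that no bound state survives beyond some velocity. Together with Giannuzzi, they then calculated the term of order $\alpha_s^2T^2r$ in QCD [10]. It gives S-wave shifts that are independent of the velocity. The next term, of order $\alpha_s^2T^3r^2$, was left undetermined. Later work has dealt with potential models [11] and with the width [12].

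The available statements about screening at high velocity do not agree. In strongly coupled $\mathcal N=4$ plasma the screening length falls as the inverse square root of the Lorentz factor [13]. At weak coupling, Dominguez and Wu [14] estimated from the uncertainty principle that the screening criterion for a very fast meson is parametrically the same as at rest.

Here we determine the leading thermal correction to the real potential for all distances and velocities. For $1/r\gg m_D$ we assume no hierarchy between $1/r$ and the temperature. The result, Eqs. (7)–(10), contains the term found in [10] and the perturbative HTL potential as limits. It shows that S-wave shifts do depend on the velocity, and that they do so monotonically. For $1/r\sim m_D$ we prove a bound on the resummed potential that is uniform in the velocity. It turns the estimate of [14] into a rigorous sufficient condition for binding, and it excludes the disappearance of all bound states proposed in [9]. We do not calculate the width.

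Section II fixes the notation. Sections III and IV treat the ranges $1/r\gg m_D$ and $1/r\sim m_D$, and Section V contains our conclusions. The longer computations are in three appendices.

## II. General framework

As in [9], we work in the rest frame of the pair. The plasma has temperature $T$ and velocity $\mathbf v$, and we write $v=\tanh\eta$ and $\gamma=\cosh\eta$. Gluons and $n_f$ flavors of massless quarks have the distributions

$$f_{B,F}(\mathbf p)=\frac1{e^{p/T_{\rm eff}}\mp1},\qquad T_{\rm eff}=\frac{T}{\gamma(1-\mathbf v\cdot\hat{\mathbf p})}. \tag{1}$$

The effective temperature ranges between $T_\pm=Te^{\pm\eta}$. We denote the average over $\hat{\mathbf p}$ by $\langle\cdots\rangle$. Since $T/T_{\rm eff}$ is uniformly distributed,

$$\langle F(T_{\rm eff})\rangle=\frac1{2\sinh\eta}\int_{e^{-\eta}}^{e^{\eta}}du\,F(T/u), \tag{2}$$

and in particular

$$\langle T_{\rm eff}\rangle=\frac{T\eta}{\sinh\eta},\qquad\langle T_{\rm eff}^2\rangle=T^2,\qquad\langle T_{\rm eff}^3\rangle=\gamma T^3. \tag{3}$$

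The separation $\mathbf r$ forms an angle $\theta$ with $\mathbf v$ and has components $r_\parallel$ and $r_\perp$. The Debye mass is given by $m_D^2=g^2T^2(N_c/3+n_f/6)$, and the Bohr radius is $a_0=2/(m_QC_F\alpha_s)$. The potentials for muonic hydrogen in a bath of massless electrons follow by setting $C_F=1$, $N_c=0$, $n_f=2$ and $\alpha_s=\alpha$.

The singlet potential is defined by the large-time exponent of the rectangular Wilson loop [2]. Static quarks couple only to $A_0$. The symmetric part of the $A_0$ propagator contributes to the imaginary part of the potential, so the real part is fixed by the retarded propagator at zero frequency.

## III. The static potential in the range $1/r\gg m_D$

### A. The correction of order $\alpha_s^2$

We use the Coulomb gauge. The free $A_0$ propagator is then instantaneous, does not depend on the medium and does not mix with $A_i$. Moreover, there is no vertex with three $A_0$ fields. Hence at order $g^4$ the medium enters only through the one-loop self-energy of $A_0$, as it does at rest [4,5]. Adding the exchange diagram and the self-energies of the two quarks, the thermal correction to the real part is

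$$\delta V(\mathbf r)=C_Fg^2\int\frac{d^3k}{(2\pi)^3}\,(\cos\mathbf k\cdot\mathbf r-1)\,\frac{\Pi(\mathbf k)}{k^4}. \tag{4}$$

Here $\Pi$ is the real, thermal part of the static retarded self-energy. It is linear in the distributions and can be written in terms of forward scattering amplitudes [15]. In Appendix A we find

$$\Pi(\mathbf k)=2g^2\int\frac{d^3p}{(2\pi)^3p}\left[n_ff_F\,\mathcal A_q+N_cf_B\,\mathcal A_g\right], \tag{5}$$

$$\mathcal A_q=1+\frac{4p^2-k^2}{D},\qquad\mathcal A_g=1+\frac{4p^2-2k^2}{D}+\frac1{2p^2}\left(\frac{k^4}{D}-k^2\right), \tag{6}$$

with $D=k^2+2\mathbf p\cdot\mathbf k$. The principal value and the part even in $\mathbf k$ are understood.

The Fourier transform can be done before integrating over the momentum of the parton (Appendix B). With $\rho=pr$ and $c=\hat{\mathbf p}\cdot\hat{\mathbf r}$, the result is

$$\boxed{\;\delta V(\mathbf r)=4\pi C_F\alpha_s^2\,r\int\frac{d^3p}{(2\pi)^3p}\left[n_ff_F(\mathbf p)K_q(\rho,c)+N_cf_B(\mathbf p)K_g(\rho,c)\right]\;} \tag{7}$$

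where

$$K_q=-1+\mathcal S-2\rho\int_0^\infty dx\,\min(1,1/x)\cos(x\rho c)\,j_1(x\rho), \tag{8}$$

$$K_g=K_q+\mathcal S-\frac{1-\cos\rho\,\cos\rho c}{\rho^2},\qquad\mathcal S=\int_0^1dx\,\cos(x\rho c)\,j_0(x\rho), \tag{9}$$

and $j_0$, $j_1$ are spherical Bessel functions.

These kernels have closed forms. Let $\xi_\pm=\rho(1\pm c)$, let ${\rm Si}$ be the sine integral, and let ${\rm Cin}\,\xi=\int_0^\xi dy\,(1-\cos y)/y$. Then $\mathcal S=({\rm Si}\,\xi_++{\rm Si}\,\xi_-)/(2\rho)$ and

$$K_q=-3+\frac12\sum_\pm\left\{(1\mp c)\left[\xi_\pm\Big({\rm Si}\,\xi_\pm-\frac\pi2\Big)+\cos\xi_\pm\right]+\frac{{\rm Si}\,\xi_\pm+\sin\xi_\pm}{\rho}\pm2c\,{\rm Cin}\,\xi_\pm\right\}. \tag{10}$$

Equation (7) is the exact coefficient of $\alpha_s^2$ for any $rT$ and any $v<1$. Its derivation does not use the form (1), so it also holds for other smooth distributions that are unpolarized and color neutral.

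### B. The $T_+\ll1/r$ case

At small $\rho$ the kernels are

$$K_q=-\frac\pi2\rho(1-c^2)+\frac{5-3c^2}{18}\rho^2+O(\rho^4),$$

$$K_g=\frac{1-c^2}2-\frac\pi2\rho(1-c^2)+\frac{19-6c^2+3c^4}{72}\rho^2+O(\rho^4). \tag{11}$$

Integration over $p$ gives

$$\delta V=\frac{\pi}{12}N_cC_F\alpha_s^2T^2r\left[1+h+(1-3h)\cos^2\theta\right]+\frac12\chi_{ij}r^ir^j+O(\alpha_s^2\gamma^2T^4r^3), \tag{12}$$

where

$$h=\frac{\langle T_{\rm eff}^2(\hat{\mathbf p}\cdot\hat{\mathbf v})^2\rangle}{T^2}=\frac{v(2-v^2)-2(1-v^2)\eta}{v^3}.$$

The first term of (12) agrees with Eq. (14) of [10], where it was obtained in potential NRQCD. The second is the term left open there:

$$\chi_{ij}=\frac{3\chi_0}{2T^3}\left\langle T_{\rm eff}^3(\delta_{ij}-\hat p_i\hat p_j)\right\rangle,\qquad\chi_0=-2\zeta(3)C_F\Big(\frac43N_c+n_f\Big)\alpha_s^2T^3. \tag{13}$$

At rest $\chi_{ij}=\chi_0\delta_{ij}$. This is the known dispersive transport coefficient of quarkonium [3,16], usually called $\gamma$. For a moving pair, its components along and across $\mathbf v$ are determined by

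$$\chi_\parallel=\frac{3\chi_0}{2}\,\frac{v-(1-v^2)\eta}{\gamma v^3},\qquad\chi_\parallel+2\chi_\perp=3\gamma\chi_0. \tag{14}$$

Thus $\chi_\perp\simeq3\gamma\chi_0/2$ at large $\gamma$, while $\chi_\parallel$ falls as $1/\gamma$.

As a further check, at $v=0$ the $\rho^2$ terms of (11) give $C_F\alpha_s^2\pi^3T^4r^3(22N_c/675+7n_f/270)$. Both coefficients agree with Eq. (43) of [5].

### C. The $T_+\gg1/r$ case

The growth of (14) with $\gamma$ does not continue indefinitely. From (9) and (10), both kernels tend at large $\rho$ to

$$K_\infty(c)=-3+c\ln\frac{1+c}{1-c}.$$

For every $\rho$ they are bounded in modulus by a constant plus $2|\ln[(1+c)/(1-c)]|$, because $0\le{\rm Cin}'\,\xi\le2/\xi$.

Rescale $p$ by $T_{\rm eff}$ in (7). The directions $\hat{\mathbf p}$ are then weighted by $T_{\rm eff}^2/T^2$, which is a probability density by (3). As $v\to1$ it concentrates around $\hat{\mathbf v}$, on directions where $T_{\rm eff}\to\infty$. Outside any fixed cone around $\hat{\mathbf v}$ it is $O(\gamma^{-2})$, so the integrable singularities at $c=\pm1$ do not contribute if $r_\perp\neq0$. Therefore

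$$\lim_{v\to1}\delta V=\frac14C_F\alpha_sm_D^2\,r\left[-3+\cos\theta\,\ln\frac{1+\cos\theta}{1-\cos\theta}\right],\qquad r_\perp\ne0. \tag{15}$$

The limit is finite, and it holds for any $rT$, however small.

### D. S-wave states

At first order, an S-wave state feels only the average $\delta\bar V(r)$ of the potential over the direction of $\mathbf r$. The same is true of the centroid of any multiplet.

Averaging over $c$ replaces $\cos(x\rho c)$ by $j_0(x\rho)$. In (8) we use $-2\rho\,j_0j_1=\partial_xj_0^2(x\rho)$ and integrate by parts. In (9) we use $1-j_0(\rho)\cos\rho=2\rho^2\int_0^1dx\,x^2j_0^2(x\rho)$. This gives

$$\bar K_{q,g}(\rho)=-2+\int_0^\infty dx\,w_{q,g}(x)\,j_0^2(x\rho), \tag{16}$$

where

$$w_q=1,\quad w_g=2(1-x^2)\quad(x<1),\qquad\qquad w_q=w_g=\frac1{x^2}\quad(x>1). \tag{17}$$

Both weights are positive. Their integrals are $2$ and $7/3$, respectively.

The integral over $p$ follows by expanding the distributions in exponentials and using $\int_0^\infty dp\,e^{-ap}\sin^2(pR)/p=\frac14\ln(1+4R^2/a^2)$. It produces the functions

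$$L_B(s)=\sum_{n\ge1}\ln\Big(1+\frac{4s^2}{n^2}\Big)=\ln\frac{\sinh2\pi s}{2\pi s},$$

$$L_F(s)=\sum_{n\ge1}(-1)^{n+1}\ln\Big(1+\frac{4s^2}{n^2}\Big)=\ln\frac{\pi s}{\tanh\pi s}, \tag{18}$$

and we obtain

$$\delta\bar V=-\frac12C_F\alpha_sm_D^2r+\frac{C_F\alpha_s^2}{2\pi r}\int_0^\infty\frac{dx}{x^2}\Big\langle N_cw_gL_B(xrT_{\rm eff})+n_fw_qL_F(xrT_{\rm eff})\Big\rangle. \tag{19}$$

By (2), the potential of the moving pair is therefore an average of potentials at rest:

$$\frac{\delta\bar V(r;T,v)}{T^2}=\frac1{T_+-T_-}\int_{T_-}^{T_+}dT'\,\frac{\delta\bar V(r;T',0)}{T'^2}. \tag{20}$$

We can now establish the following result. *For every $r>0$ and $T>0$, $\delta\bar V$ is a strictly decreasing function of $v$, and*

$$\boxed{\;-\frac12C_F\alpha_sm_D^2\,r<\delta\bar V(r)<\frac\pi9N_cC_F\alpha_s^2T^2r\;} \tag{21}$$

*The ratio $\delta\bar V/r$ approaches the upper bound for $r\to0$, and the lower bound for $v\to1$ at any fixed $r$.*

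The inequalities follow from $0\le j_0^2\le1$ in (16), together with $\langle T_{\rm eff}^2\rangle=T^2$. The limit $r\to0$ follows from $j_0(0)=1$.

For the limit $v\to1$, note that $0\le L_F(s)\le L_B(s)\le\min(2\pi s,\,2\pi^2s^2/3)$. By (3), the linear bound makes the integrand of (19) tend to zero. The quadratic bound dominates it uniformly in $v$, so the integral tends to zero as well.

It remains to prove monotonicity. Both $L_B$ and $L_F$ are strictly concave functions of $s^2$. For $L_B$ this holds term by term in (18). For $L_F$ it holds for each consecutive pair of terms, since $\ln(1+Y/a)-\ln(1+Y/b)$ is strictly concave in $Y$ when $0<a<b$.

Let $F$ be any strictly concave function of $T_{\rm eff}^2$, and let $\ell$ be its chord between $T_-^2$ and $T_+^2$. If $\ell$ is held fixed, $\langle\ell\rangle=\ell(T^2)$ does not depend on $\eta$. When (2) is differentiated for $F-\ell$, the endpoint terms vanish. Hence

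$$\frac{d\langle F\rangle}{d\eta}=-\coth\eta\;\langle F-\ell\rangle<0. \tag{22}$$

Since the weights in (19) are positive, the statement follows.

As an application, consider the Coulombic ground state. We assume $m_Da_0\ll1$, $T_+\ll m_Q$, and a binding energy much smaller than $m_D$ and $T_-$. For larger binding energies, ultrasoft contributions have to be added [17]. Including the velocity-independent tadpole [9,10], the mass shift is

$$\delta M=\frac{2\pi C_F\alpha_sT^2}{3m_Q}+\langle1S|\delta\bar V|1S\rangle .$$

The mean radius of the state is $3a_0/2$, so (21) gives

$$\frac{C_F}3-N_c-\frac{n_f}2<\frac{\delta M}{\pi C_F\alpha_s^2T^2a_0}<\frac{C_F}3+\frac{N_c}6. \tag{23}$$

For $N_c=n_f=3$ the two ends are $-73/18$ and $17/18$. A state with $a_0T\ll1$ lies near the upper end when it is at rest. As it is boosted, its mass decreases monotonically and the shift changes sign exactly once. By (20), this happens at $T_+a_0\sim1$. The velocity-independent shift found in [10] is the limit $T_+a_0\to0$.

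## IV. The static potential in the range $1/r\sim m_D$

### A. The resummed potential

At these distances the HTL self-energy must be resummed. We now call the real potential $U$ and normalize it to vanish at infinite separation.

Let $t=\hat{\mathbf k}\cdot\hat{\mathbf v}$, and define $y$ by $\sinh y=t\sinh\eta$. In the plasma frame, a mode that is static for the pair has phase velocity $z=\tanh y$. Its transverse and longitudinal parts propagate independently [18].

Let $u^\mu$ be the four-velocity of the plasma and $K^\mu=(0,\mathbf k)$. The longitudinal projector is $\tilde u^\mu\tilde u^\nu/\tilde u^2$, with $\tilde u=u-(u\cdot K)K/K^2$. Its $00$ component is

$$B=\frac{\gamma^2}{1+\gamma^2v^2t^2}=\frac{\cosh^2\eta}{\cosh^2y}.$$

The transverse projector has $00$ component $1-B$, and gauge-dependent terms drop out because $K^0=0$. We thus recover the field of a moving charge [7,14]:

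$$U(\mathbf r)=-C_Fg^2\int\frac{d^3k}{(2\pi)^3}\,e^{i\mathbf k\cdot\mathbf r}\,{\rm Re}\,G,\qquad G=\frac{1-B}{k^2+\mu_T^2}+\frac B{k^2+\mu_L^2}. \tag{24}$$

The masses are taken with non-negative real parts and are given by

$$\mu_L^2=m_D^2(1-z^2)\left[1-\frac z2\ln\frac{z+1+i0}{z-1+i0}\right],\qquad\mu_T^2=\frac{m_D^2-\mu_L^2}2. \tag{25}$$

In Appendix C we show that, for every real $y$,

$$|\mu_L|\le m_D,\qquad|\mu_T|\le\tfrac45m_D. \tag{26}$$

For $y\to\infty$ one has $\mu_L\to0$ and $\mu_T\to m_\infty=m_D/\sqrt2$.

In [9,10] the combination $\Pi_{00}=(1-B)\mu_T^2+B\mu_L^2$ is treated as the squared screening mass; see Eq. (33) of [10]. It reaches $\gamma^2m_D^2$ at $t=0$. However, $1/(k^2+\Pi_{00})$ agrees with $G$ only to first order in $m_D^2$, because it omits the mixing of $A_0$ with $A_i$.

In (24) the masses are bounded, but the weight $B$ is of order $\gamma^2$ for $|t|\lesssim1/\gamma$. The individual terms of $U$ are therefore of order $\gamma$, and we have to show that they cancel.

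Subtracting $1/k^2$ from $G$ and integrating over $k$ at fixed $\hat{\mathbf k}$, we get

$$U=-\frac{C_F\alpha_s}r+C_F\alpha_s\,{\rm Re}\int\frac{d\Omega_k}{4\pi}\left[(1-B)\mu_Te^{-\mu_T|\hat{\mathbf k}\cdot\mathbf r|}+B\mu_Le^{-\mu_L|\hat{\mathbf k}\cdot\mathbf r|}\right]. \tag{27}$$

For each $v<1$, the second term is bounded and vanishes as $r\to\infty$. The average of $U$ over the direction of $\mathbf r$ is

$$\bar U=-\frac{C_F\alpha_s}r+C_F\alpha_s\,\mathcal M[\varphi_r],\qquad\varphi_r(\mu)=\frac{1-e^{-\mu r}}r,$$

where we have defined

$$\mathcal M[\varphi]={\rm Re}\int_0^1dt\,\big[(1-B)\varphi(\mu_T)+B\varphi(\mu_L)\big]. \tag{28}$$

### B. Binding at arbitrary velocity

The cancellation is a consequence of analyticity, as in the sum rule of Aurenche, Gelis and Zaraket [19]. Let $\varphi$ be analytic for ${\rm Re}\,\mu>0$, continuous up to the boundary, and real for real $\mu$. In Appendix C we prove that

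$${\rm Re}\int_0^\infty\frac{dy}{\cosh y}\,\big[\varphi(\mu_L)-\varphi(\mu_T)\big]=0. \tag{29}$$

Since $B\,dt=\cosh^2\eta\,dy/(\sinh\eta\cosh y)$, we can trade the interval $0<y<\eta$ for its complement:

$$\mathcal M[\varphi]={\rm Re}\int_0^1dt\,\varphi(\mu_T)+\frac{\cosh^2\eta}{\sinh\eta}\,{\rm Re}\int_\eta^\infty\frac{dy}{\cosh y}\big[\varphi(\mu_T)-\varphi(\mu_L)\big]. \tag{30}$$

Put $\sigma=\sinh\eta$ and

$$b(\sigma)=\int_0^1dt\,B=\Big(\sigma+\frac1\sigma\Big)\arctan\sigma .$$

This function is increasing, because $B$ increases with $\sigma$ at fixed $t$. The total weight of the second integral in (30), including its prefactor, is $b(1/\sigma)$.

For ${\rm Re}\,\mu\ge0$ we have $0\le{\rm Re}\,\varphi_r\le|\mu|$. We may thus drop the term with $1-B\le0$ in (28), and the term with $\varphi(\mu_L)$ in (30). Using (26),

$$\mathcal M[\varphi_r]\le m_D\,\min\left\{b(\sigma),\ \tfrac45\big[1+b(1/\sigma)\big]\right\}.$$

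For $\sigma\le6/5$ the first entry is at most $b(6/5)<1.79$. For $\sigma\ge6/5$ the second is at most $\frac45[1+b(5/6)]<1.94$. Hence, for all $r$ and all $v<1$,

$$\boxed{\;\bar U(r)<-\frac{C_F\alpha_s}r+2C_F\alpha_sm_D\;} \tag{31}$$

Now consider $H=-\nabla^2/m_Q+U$. By the remark after (27), its continuum starts at zero. The Coulomb states $1S,\dots,nS$ span a space of spherically symmetric functions. On this space the expectation value of $U$ equals that of $\bar U$, and the Coulomb energy is at most $-C_F\alpha_s/(2a_0n^2)$. The min-max principle then gives the following result.

*At every velocity, the real HTL potential has at least $n$ bound states if $m_Da_0<1/(4n^2)$. Their energies obey*

$$E_j<-\frac{C_F\alpha_s}{2a_0j^2}+2C_F\alpha_sm_D,\qquad j=1,\dots,n. \tag{32}$$

The constant $1/4$ is sufficient, and we do not claim that it is optimal.

### C. The $v\to1$ limit

At fixed $t\neq0$ one has $B\to1/t^2$, $\mu_L\to0$ and $\mu_T\to m_\infty$. The resulting limit of $G$ appears in Eq. (36) of [14]. It has a non-integrable singularity at $t=0$, so it does not by itself determine the potential. The sum rule (29) supplies the missing prescription.

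Fix $r_\perp>0$, and let $\psi_t(\mu)$ be the azimuthal average of $\mu e^{-\mu|\hat{\mathbf k}\cdot\mathbf r|}$. It is even in $t$, and $|\psi_t-\psi_0|\le Ct^2$ uniformly in the masses that occur (Appendix C).

In the terms of (27) proportional to $B$, write $\psi_t=\psi_0+(\psi_t-\psi_0)$. Since $Bt^2\le1/v^2$, dominated convergence applies to the second piece. The first piece is transformed as in (30), and it tends to $\psi_0(m_\infty)$. The angular integral in (27) therefore tends to

$$\int_0^1dt\,\psi_t(m_\infty)-\left[\int_0^1dt\,\frac{\psi_t(m_\infty)-\psi_0(m_\infty)}{t^2}-\psi_0(m_\infty)\right].$$

The bracket is the Hadamard finite part of $\int_0^1dt\,\psi_t/t^2$. In momentum space this means

$${\rm Re}\,G\to\frac1{k^2+m_\infty^2}+\frac{m_\infty^2}{k^2+m_\infty^2}\,{\rm Pf}\frac1{k_\parallel^2}. \tag{33}$$

The Fourier transform of ${\rm Pf}(1/k_\parallel^2)$ is $-|r_\parallel|/2$, so we arrive at

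$$U_\infty=-C_F\alpha_s\frac{e^{-m_\infty r}}r+\frac{C_F\alpha_sm_\infty^2}2\int_{-\infty}^\infty ds\,|r_\parallel-s|\,\frac{e^{-m_\infty\sqrt{r_\perp^2+s^2}}}{\sqrt{r_\perp^2+s^2}}. \tag{34}$$

The Yukawa term is the one used in the estimate of [14]. The second term is a repulsive wake of the same order. It equals $C_F\alpha_sm_\infty e^{-m_\infty r_\perp}$ at $r_\parallel=0$, and it grows as $C_F\alpha_sm_\infty^2|r_\parallel|K_0(m_\infty r_\perp)$ at large $|r_\parallel|$. The limit is pointwise and not uniform in $\mathbf r$, which is why (31) needs its own proof.

For the spherical average, (30) directly gives

$$\lim_{v\to1}\bar U=-C_F\alpha_s\,\frac{2e^{-m_\infty r}-1}r. \tag{35}$$

Finally, we compare with Section III. The second derivative of the integral in (34) with respect to $r_\parallel$ is $2e^{-m_\infty r}/r$. Integrating twice and expanding in $m_\infty$, we find

$$U_\infty=-\frac{C_F\alpha_s}r+2C_F\alpha_sm_\infty+\frac14C_F\alpha_sm_D^2\,r\,K_\infty(\cos\theta)+\cdots.$$

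Apart from the constant, the thermal part is precisely (15), which was derived without the HTL approximation. In the same way, (35) reproduces the lower bound in (21).

## V. Conclusions

We have obtained the leading thermal correction to the real static potential for arbitrary distance and velocity. Below the Debye length it is given by (7), which connects the multipole and HTL regimes. For S-wave states the velocity acts through the average (20). It lowers the mass monotonically, and the correction to the potential saturates at the Debye value $-C_F\alpha_sm_D^2r/2$.

At the Debye length, the terms that grow with the Lorentz factor cancel. The potential has the finite limit (34) away from the axis, and it binds at every velocity when $m_Da_0<1/4$. The temperature needed to remove all bound states by screening is therefore bounded from below, uniformly in the velocity. This differs both from the behavior proposed in [9] and from the strong-coupling scaling of [13].

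These statements concern the leading order in the coupling. We have not shown that higher orders remain bounded as $\gamma\to\infty$. They also concern the real part only. A bound state of the real potential may be broad, and the estimates of [14] indicate that collisions dissociate a fast quarkonium before screening does. A comparison of the two mechanisms should use the imaginary part calculated with the full propagator underlying (24).

## Appendix A: Computation of the self-energy from Section III

Consider a parton of momentum $\mathbf p$ and color charge $e$ in a weak static background $A_0=\phi$. At second order, its squared energy is shifted by $-e^2\sum_{\mathbf k}|\phi_{\mathbf k}|^2\mathcal A$, which defines $\mathcal A$. The energy of the medium changes by $-\frac12\sum_{\mathbf k}\Pi\,|\phi_{\mathbf k}|^2$. Hence each parton state contributes $e^2\int d^3p\,f\mathcal A/[(2\pi)^3p]$ to $\Pi$. The sum of $e^2$ over states is $2n_fg^2$ for quarks and antiquarks, and $2N_cg^2$ for gluons. This gives (5).

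For quarks, the intermediate four-momentum is $P'=(p,\mathbf p+\mathbf k)$, with $P'^2=-D$. The spin average gives

$$\mathcal A_q=\frac{P_\mu P'_\nu\,{\rm Tr}\,[\gamma^\mu\gamma^0\gamma^\nu\gamma^0]}{2D}=\frac{4p^2+2\mathbf p\cdot\mathbf k}D,$$

which is the first expression in (6).

For gluons, write $A_0=\phi+a$ and $(X\times Y)^a=f^{abc}X^bY^c$. Using $\partial_iA_i=0$, the terms of the Lagrangian quadratic in $A_i$ and $a$ are

$$\mathcal L_2=\tfrac12(\partial_tA_i+gA_i\times\phi)^2-\tfrac12(\partial_jA_i)^2+\tfrac12(\partial_ia)^2-2g\,a\cdot(A_i\times\partial_i\phi).$$

Ghosts do not couple to $\phi$. Eliminating $a$ produces the term $-2g^2(A_i\times\partial_i\phi)(-\nabla^2)^{-1}(A_j\times\partial_j\phi)$.

There are then three contributions: the seagull, an intermediate transverse gluon, and the Coulomb term just found. For polarization $\boldsymbol\epsilon$ and $\mathbf p'=\mathbf p+\mathbf k$ they give, in that order,

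$$\mathcal A_g=1+\frac{4p^2}D\left(1-\frac{|\boldsymbol\epsilon\cdot\mathbf k|^2}{p'^2}\right)-\frac{4|\boldsymbol\epsilon\cdot\mathbf k|^2}{p'^2}=1+\frac{4p^2-4|\boldsymbol\epsilon\cdot\mathbf k|^2}D.$$

In the last step we used $p'^2=p^2+D$. The polarization average of $|\boldsymbol\epsilon\cdot\mathbf k|^2$ is $\frac12[k^2-(D-k^2)^2/(4p^2)]$. Substituting it and dropping a term odd in $\mathbf k$, we get the second expression in (6).

## Appendix B: Computation of the kernels from Section III

Two of the transforms needed in (4) are elementary:

$$\int\frac{d^3k}{(2\pi)^3}\frac{\cos\mathbf k\cdot\mathbf r-1}{k^4}=-\frac r{8\pi},$$

$${\rm Re}\int\frac{d^3k}{(2\pi)^3}(\cos\mathbf k\cdot\mathbf r-1)\left[\frac1{D-i0}-\frac1{k^2}\right]=\frac{\cos\rho\cos\rho c-1}{4\pi r}. \tag{B1}$$

The remaining ones are

$$I_n={\rm Re}\int\frac{d^3k}{(2\pi)^3}\frac{\cos\mathbf k\cdot\mathbf r-1}{k^{2n}(D-i0)},\qquad n=1,2.$$

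After integration over $\hat{\mathbf p}$ with a smooth distribution, the even part of ${\rm Re}\,(D-i0)^{-1}$ is bounded near $k=0$ and locally integrable. We may therefore replace $k^{2n}$ by $(k^2+\lambda^2)^n$ and let $\lambda\to0$ at the end. With a Feynman parameter, and $M^2=(1-x)\lambda^2-x^2p^2-i0$,

$$I_1={\rm Re}\int_0^1dx\,\frac{\cos(x\rho c)\,e^{-Mr}-1}{8\pi M},$$

$$I_2={\rm Re}\int_0^1dx\,(1-x)\frac{\cos(x\rho c)(1+Mr)e^{-Mr}-1}{16\pi M^3}.$$

In $I_1$ we can set $M=-ixp$ directly, which gives $I_1=-r\mathcal S/(8\pi)$.

In $I_2$ we split the numerator into parts odd and even in $M$. The odd part divided by $M^3$ is an entire function of $M^2$. It tends to $r^3\cos(x\rho c)\,j_1(x\rho)/(x\rho)$.

The even part divided by $M^3$ is imaginary when $M^2<0$, so it contributes only from $x\lesssim\lambda/p$. In that region the even part equals $-\frac12M^2r^2-\frac12x^2\rho^2c^2+O(\lambda^4)$. As $\lambda\to0$,

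$${\rm Re}\int_0^1\frac{dx}M\to\frac\pi{2p},\qquad{\rm Re}\int_0^1\frac{x^2dx}{M^3}\to-\frac\pi{2p^3}.$$

The second limit follows from the first by an integration by parts, whose boundary term is imaginary. Altogether,

$$4p^2I_2=\frac r{8\pi}\left[2\rho\int_0^1dx\,\frac{1-x}x\cos(x\rho c)\,j_1(x\rho)-\frac\pi2\rho(1-c^2)\right]. \tag{B2}$$

By (6), the quark kernel is given by $rK_q/(8\pi)=-r/(8\pi)+4p^2I_2-I_1$. The gluon kernel has an additional $-I_1$, plus (B1) divided by $2p^2$. Equations (8) and (9) now follow from

$$\int_0^\infty dy\,\cos(yc)\,\frac{j_1(y)}y=\frac\pi4(1-c^2).$$

This identity is the Fourier inverse of $j_1(y)/y=\frac14\int_{-1}^1d\tau\,(1-\tau^2)\cos y\tau$.

To obtain (10), use $j_1=-j_0'$ and $2j_1/y=j_0+j_0''$. Integration by parts gives

$$\int_0^\rho dy\,\cos(yc)\,j_1(y)=1-j_0(\rho)\cos\rho c-\frac c2({\rm Cin}\,\xi_+-{\rm Cin}\,\xi_-),$$

$$2\int_0^\rho dy\,\cos(yc)\,\frac{j_1(y)}y=(1-c^2)\rho\,\mathcal S-j_1(\rho)\cos\rho c+c\,j_0(\rho)\sin\rho c.$$

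Inserting these in (B2) yields (10).

## Appendix C: Properties of the screening masses used in Section IV

### 1. Bounds

It is enough to take $y\ge0$. From (25),

$$\mu_L^2=m_D^2\,{\rm sech}^2y\left[1-y\tanh y+\frac{i\pi}2\tanh y\right].$$

The inequality $|\mu_L|\le m_D$ is equivalent to

$$y^2+\frac{\pi^2}4-2y\coth y\le\cosh^2y\,(1+\cosh^2y).$$

The left side is smaller than $y^2+1/2$, and the right side is at least $2+2y^2$.

The real part of $2\mu_T^2/m_D^2$ is $1+(y\tanh y-1)\,{\rm sech}^2y$. It is non-negative and does not exceed $1+\max_y4(y-1)e^{-2y}=1+2e^{-3}<1.1$. The imaginary part has modulus $\frac\pi2z(1-z^2)\le\pi/(3\sqrt3)<0.61$. Hence $|\mu_T|^2<0.63\,m_D^2$, which completes the proof of (26).

### 2. The sum rule

The continuation of (25) to ${\rm Im}\,z>0$ is

$$\mu_L^2=m_D^2\int_0^1du\,u^2\left[1-\frac{1-u^2}{z^2-u^2}\right].$$

Its imaginary part has the sign of ${\rm Im}\,z^2$. For imaginary $z$ it lies between $m_D^2/3$ and $m_D^2$, and for real $|z|>1$ it lies between $0$ and $m_D^2/3$. So neither $\mu_L^2$ nor $\mu_T^2$ meets the non-positive real axis when ${\rm Im}\,z>0$.

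The function $\Delta(z)=\varphi(\mu_L)-\varphi(\mu_T)$ is therefore analytic in the upper half plane and continuous up to the real axis. It is real for real $|z|>1$. It is $O(z^{-2})$ at infinity, where both squared masses tend to $m_D^2/3$.

By Cauchy's theorem, the integral of $\Delta(z)/\sqrt{1-z^2}$ along the upper side of the real axis vanishes. The region $|z|>1$ contributes only to its imaginary part. On $|z|<1$, ${\rm Re}\,\Delta$ is even and $dz/\sqrt{1-z^2}=dy/\cosh y$. Taking the real part gives (29).

### 3. Behavior at small $t$

Define

$$E(x,a)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-\mu|x+a\cos\phi|},$$

so that $\psi_t=\mu E(tr_\parallel,\sqrt{1-t^2}\,r_\perp)$. For ${\rm Re}\,\mu\ge0$, the function $E$ is bounded by one, even in $x$, and Lipschitz in $a$ with constant $|\mu|$. For $|x|<a$ it satisfies

$$\partial_x^2E=\mu^2E-\frac{2\mu}{\pi\sqrt{a^2-x^2}}.$$

Taylor's theorem at small $t$, and boundedness elsewhere, give $|\psi_t-\psi_0|\le Ct^2$ for $|\mu|\le m_D$ and fixed $\mathbf r$ with $r_\perp>0$.
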